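\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\pCC}{{}'\mathcal{C}}
\newcommand{\pbCC}{{}'\overline{\mathcal{C}}}
\newcommand{\pQ}{{}'Q}
\newcommand{\bR}{\overline{R}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\ass}{\mathrm{ass}}
\newcommand{\udim}{\mathrm{udim}}
\newcommand{\Den}{\mathrm{Den}}

\title{A short proof of Bavula's semisimplicity criterion for the
classical left regular left quotient ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bavula characterizes the rings $R$ whose localization
$\pQ_{l,cl}(R)$ at the set of left regular elements is semisimple Artinian.
We give a short, self-contained proof. One direction comes from an extremal
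choice of a left ideal, the other from the bijectivity of injective
endomorphisms of modules of finite length. Goldie's Theorem is not used.
As a by-product, several hypotheses are removed from Bavula's criteria for
the classical left quotient ring $Q_{l,cl}(R)$.

\begin{center}{\bf Contents}\end{center}
\begin{enumerate}
\item Introduction.
\item Preliminaries, proof of Theorem \ref{main}.
\item A semisimplicity criterion for the ring $Q_{l,cl}(R)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Rings are associative with $1\neq 0$, modules are left modules, ideals are
two-sided, and `semisimple ring' stands for `semisimple Artinian ring'.

\medskip
{\bf Bavula's criterion for the ring $\pQ_{l,cl}(R)$}. For a left ideal $I$
of a ring $R$, put
\[
\pCC_I:=\{c\in I \mid xc\neq 0 \text{ for all nonzero } x\in I\}.
\]
Thus $\pCC_R$ consists of the {\em left regular} elements of $R$. It contains
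the set $\CC_R$ of {\em regular} elements (two-sided non-zero-divisors).
Goldie \cite{Gol} determined when the ring $Q_{l,cl}(R):=\CC_R^{-1}R$ exists
and is semisimple. Bavula \cite{Bav} did the same for the {\em classical left
regular left quotient ring} $\pQ_{l,cl}(R):=\pCC_R^{-1}R$.

His answer needs some terminology. A {\em multiplicative set} is a
multiplicatively closed subset $S\subseteq R$ that contains $1$ but not $0$.
We write $\ass_R(S)$ for the set of all $r\in R$ with $0\in Sr$, and
$\Den_l(R,0)$ for the set of left denominator sets $S$ with $\ass_R(S)=0$.
We call $S$ {\em dense} in a multiplicative set $T$ if $S\subseteq T$ and $Rt$
meets $S$ for every $t\in T$. Uniform dimension is denoted by $\udim$.

\begin{theorem}[{\cite[Theorem 1.1]{Bav}}]\label{main}
For a ring $R$, put $\ga:=\ass_R(\pCC_R)$. When $\ga$ is an ideal, let $\pbCC$
be the image of $\pCC_R$ in $\bR:=R/\ga$. Then statements 1--3 are equivalent.
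\begin{enumerate}
\item The ring $\pQ:=\pQ_{l,cl}(R)$ exists and is semisimple.
\item
\begin{enumerate}
\item $\ga$ is a semiprime ideal,
\item $\pbCC$ is dense in $\pCC_{\bR}$,
\item $\udim({}_{\bR}\bR)<\infty$, and
\item every uniform left ideal $V$ of $\bR$ has $\pCC_V\neq\emptyset$.
\end{enumerate}
\item $\ga$ is a semiprime ideal, $\pbCC$ is dense in $\CC_{\bR}$, and the
ring $Q_{l,cl}(\bR)$ exists and is semisimple.
\end{enumerate}
When they hold, $\pbCC$ belongs to $\Den_l(\bR,0)$ and is dense in
$\CC_{\bR}$, there are isomorphisms
$\pQ\simeq\pbCC^{-1}\bR\simeq Q_{l,cl}(\bR)$, and $\pQ$ is simple iff $\ga$
is prime.
\end{theorem}

The theorem is applied in \cite[Section 6]{Bav} and in \cite{Bav24} to
algebras of integro-differential operators and their relatives. The only
earlier proof that we know is the one in \cite{Bav}. It goes through five
implications and depends on three other results of that paper (Theorem 1.2,
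Theorem 2.3 and Lemma 2.5; all numbers refer to the arXiv version).

\medskip
{\bf The proof and its relation to earlier work}. We prove the cycle
$1\Rightarrow 3\Rightarrow 2\Rightarrow 1$, using only Ore's Theorem, the
definition of uniform dimension and basic properties of semisimple rings.
There are three simplifications.
\begin{itemize}
\item The main difficulty is to find a left regular element in an essential
left ideal $I$. In \cite[Lemma 2.1, Theorem 2.3.(4)]{Bav}, an essential direct
sum of uniform left ideals is built recursively, with essentiality checked at
each step, and a filtration argument follows. We choose a left ideal
$L\subseteq I$ of largest uniform dimension with $\pCC_L\neq\emptyset$. Any
element of $\pCC_L$ is then left regular (Lemma \ref{key}.(2)).
\item One equality, (\ref{onto}) below, gives the density conditions, the
identification with $Q_{l,cl}(\bR)$, semiprimeness, and simplicity in the
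prime case. No comparison lemma for localizations and no theory of largest
left quotient rings is needed.
\item The Ore condition is verified once, in $\bR$. It never has to be lifted
to $R$ by hand (Lemma \ref{reduce}).
\end{itemize}

The ingredients are classical. Obtaining a regular element as a sum of
elements of independent one-sided ideals, and then deducing the Ore condition
and semisimplicity, is the standard route to Goldie's Theorem; see
\cite[Section 2.3]{MR}, the proof of \cite[Theorem 4]{GS}, and
\cite[Section 2]{Bav24}. Our extremal choice replaces the recursion in that
construction. That ideals extend to ideals in a Noetherian localization is
well known \cite[Section 2.1]{MR}, and we reprove the case needed. The
regularity assertion of Lemma \ref{reduce} is \cite[Proposition 5.2.(2)]{Bav}.
The use of a simple module in Proposition \ref{nec}.(3) comes from the proof
of \cite[Theorem 1.2]{Bav}.

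\medskip
{\bf A semisimplicity criterion for the ring $Q_{l,cl}(R)$}. The same
arguments show that Theorems 1.2 and 1.3 of \cite{Bav} remain true without
semiprimeness, the chain conditions on right annihilators, or the equality
$\pCC_R=\CC_R$.
\begin{itemize}
\item ({\bf Corollary \ref{classical}}) {\em $Q_{l,cl}(R)$ exists and is
semisimple iff $\udim({}_RR)<\infty$ and every uniform left ideal $V$ of $R$
has $\pCC_V\neq\emptyset$.}
\end{itemize}

\section{Preliminaries, proof of Theorem \ref{main}}

{\bf Notation and standard facts} (see \cite[Sections 6A and 10A]{Lam} for the
first two items). Below, $A$ is a ring.
\begin{itemize}
\item For a multiplicative set $S\subseteq A$, the ring $Q=S^{-1}A$ is defined
by a homomorphism $\sigma:A\to Q$ such that $\sigma(S)$ consists of units,
every element of $Q$ has the form $\sigma(s)^{-1}\sigma(a)$, and
$\ker\sigma=\ass_A(S)$. By Ore's Theorem, it exists iff $S$ is a left
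denominator set, and it is then unique up to isomorphism. For
$S\subseteq\CC_A$, this means that $Sa\cap As\neq\emptyset$ for all $a\in A$
and $s\in S$, and we then regard $A$ as a subring of $Q$. Finitely many
fractions have a common left denominator. In particular,
$QL=\{s^{-1}x\mid s\in S,\ x\in L\}$ for each left ideal $L$ of $A$.

\item $\udim(M)$ is the supremum of the numbers $n$ such that the module $M$
contains a direct sum of $n$ nonzero submodules. (This agrees with the
definition by essential direct sums of uniform submodules.) Suppose it is
finite. If $L\oplus N$ embeds in $M$ and $L\neq 0$, then $\udim(N)<\udim(M)$.
Every nonzero submodule of $M$ contains a uniform one: take any summand of a
longest direct sum inside it.

\item A ring is semisimple iff it has no proper essential left ideal, because
each left ideal is a direct summand of an essential one (Zorn's Lemma). A
semisimple ring has finite length on both sides and is a finite product of
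simple rings.

\item $(L:a):=\{x\in A\mid xa\in L\}$ for a left ideal $L$ of $A$ and $a\in A$.
\end{itemize}

{\bf Reduction to the ring $\bR$}. We use the notation of Theorem \ref{main}.

\begin{lemma}\label{reduce}
If $\ga$ is an ideal, then $\pbCC$ is a multiplicative subset of $\CC_{\bR}$.
The ring $\pQ$ exists iff $\ga$ is an ideal and $\pbCC^{-1}\bR$ exists, and
then $\pQ\simeq\pbCC^{-1}\bR$.
\end{lemma}

{\it Proof}. Let $\ga$ be an ideal; it is proper since $0\notin\pCC_R$. Take
$c\in\pCC_R$ and $r\in R$. If $cr\in\ga$, then $(c'c)r=0$ for some
$c'\in\pCC_R$. If $rc\in\ga$, then $c'rc=0$ for some $c'\in\pCC_R$, and so
$c'r=0$. In both cases $r\in\ga$, which proves the first assertion.

A homomorphism $R\to Q$ has kernel $\ga$ iff $\ga$ is an ideal and the
homomorphism factors through an embedding $\bR\to Q$. So the definitions of
$\pQ$ and $\pbCC^{-1}\bR$ impose the same conditions on $Q$. $\Box$

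\medskip
{\bf Sufficient conditions for semisimplicity}.

\begin{lemma}\label{key}
Assume that $\udim({}_AA)<\infty$ and that every uniform left ideal $V$ of $A$
has $\pCC_V\neq\emptyset$. Then
\begin{enumerate}
\item the left ideal $(Ac:a)$ is essential for all $c\in\pCC_A$ and $a\in A$;
\item every essential left ideal $I$ of $A$ meets $\pCC_A$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. If a left ideal $L$ satisfies $L\cap(Ac:a)=0$, then the map
$L\oplus A\to A$, $(x,y)\mapsto xa+yc$, is injective. As
$\udim({}_AA)<\infty$, this forces $L=0$.

2. Consider the pairs $(L,c)$ where $L\subseteq I$ is a left ideal and
$c\in\pCC_L$; one such pair is $(0,0)$. Choose a pair with $\udim(L)$ as large
as possible, and suppose that $c\notin\pCC_A$. Since $I$ is essential, the
left ideal $\{x\in I\mid xc=0\}$ is nonzero, so it contains a uniform left
ideal $V$. Take $v\in\pCC_V$. From $Vc=0$ and $c\in\pCC_L$ we get $L\cap V=0$.
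For $x\in L$ and $y\in V$,
\[
(x+y)(c+v)=xc+(x+y)v,\qquad\text{where } xc\in L \text{ and } (x+y)v\in V.
\]
If this product is zero, then $xc=0$, so $x=0$; then $yv=0$, so $y=0$. Hence
$(L\oplus V,\,c+v)$ is one of our pairs, contrary to the choice of $L$.
Therefore $c\in I\cap\pCC_A$. $\Box$

\begin{proposition}\label{suff}
Let $A$ be as in Lemma \ref{key}, and let $S\subseteq\CC_A$ be a
multiplicative set that is dense in $\pCC_A$. Then $Q=S^{-1}A$ exists and is
semisimple.
\end{proposition}

{\it Proof}. By Lemma \ref{key}.(2) and density, every essential left ideal of
$A$ meets $S$. In particular, $(As:a)$ meets $S$ for all $s\in S$ and
$a\in A$, by Lemma \ref{key}.(1). This is the Ore condition, so $Q$ exists.

Let $M$ be an essential left ideal of $Q$. If $0\neq x\in A$, then $M$
contains a nonzero element $s^{-1}ax$ of $Qx$, and so $0\neq ax\in M\cap Ax$.
Thus $M\cap A$ is essential in $A$ and meets $S$. Hence $M$ contains a unit,
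and $M=Q$. $\Box$

\medskip
{\bf Necessary conditions for semisimplicity}.

\begin{proposition}\label{nec}
Let $S\subseteq\CC_A$ be a multiplicative set such that $Q=S^{-1}A$ exists and
is semisimple. Then
\begin{enumerate}
\item $\pCC_A=\CC_A$, the set $S$ is dense in $\CC_A$, and $Q=Q_{l,cl}(A)$;
\item $A$ is semiprime, and $A$ is prime iff $Q$ is simple;
\item $\udim({}_AA)<\infty$, and every uniform left ideal $V$ of $A$ has
$\pCC_V\neq\emptyset$.
\end{enumerate}
\end{proposition}

{\it Proof}. Let $c\in\pCC_A$. Right multiplication by $c$ is injective on
$Q$, since $s^{-1}ac=0$ implies $a=0$. For an ideal $J$ of $A$, it maps the
finite length $Q$-module $QJ$ into itself. Therefore
\begin{equation}\label{onto}
QJc=QJ\qquad\text{for all ideals $J$ of $A$ and all } c\in\pCC_A.
\end{equation}

1. Taking $J=A$ gives $qc=1$ for some $q=s^{-1}a\in Q$. Thus $ac=s\in S$.
Also $(cq-1)c=0$, so $cq=1$. Hence every $c\in\pCC_A$ has a left multiple in
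$S$ and is a unit of $Q$, which proves statement 1.

2. Taking $c=s\in S$ in (\ref{onto}) gives $QJs^{-1}=QJ$, so $QJ$ is an ideal
of $Q$. Hence $(QI)(QJ)=QIJ$ for all ideals $I,J$ of $A$. If $IJ=0$ with
$I,J\neq 0$, then the nonzero ideals $QI$ and $QJ$ have zero product. This is
impossible if $I=J$, since $Q$ is semisimple, and it is impossible if $Q$ is
simple. So $A$ is semiprime, and it is prime when $Q$ is simple. If $Q$ is not
simple, it has two nonzero ideals with zero product. They meet $A$ in nonzero
ideals (clear denominators), so $A$ is not prime.

3. If a sum $\sum L_i$ of left ideals of $A$ is direct, then so is
$\sum QL_i$ (take a common denominator). Hence $\udim({}_AA)$ is at most the
length of $Q$.

Let $V$ be a uniform left ideal of $A$. Every nonzero $Q$-submodule of $QV$
has nonzero intersection with $V$. So $QV$ is uniform and, being semisimple,
it is simple. Since $A$ is semiprime, $Vv\neq 0$ for some $v\in V$. Right
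multiplication by $v$ is then a nonzero endomorphism of the simple module
$QV$, so it is injective. Thus $v\in\pCC_V$. $\Box$

\medskip
{\bf Proof of Theorem \ref{main}}. $(1\Rightarrow 3)$ By Lemma \ref{reduce},
$\ga$ is an ideal, $\pbCC\in\Den_l(\bR,0)$ and $\pQ\simeq\pbCC^{-1}\bR$.
Proposition \ref{nec}.(1,2), with $A=\bR$ and $S=\pbCC$, gives statement 3 and
all the final assertions of the theorem.

$(3\Rightarrow 2)$ Condition (a) is given. Proposition \ref{nec}.(1,3), with
$A=\bR$ and $S=\CC_{\bR}$, gives $\pCC_{\bR}=\CC_{\bR}$, hence (b), and also
(c) and (d).

$(2\Rightarrow 1)$ By Lemma \ref{reduce}, $\pbCC\subseteq\CC_{\bR}$. By
Proposition \ref{suff}, the ring $\pbCC^{-1}\bR$ exists and is semisimple. By
Lemma \ref{reduce} again, the same is true of $\pQ$. $\Box$

\medskip
{\it Remark}. The implications $3\Rightarrow 2$(b)--(d) and $2\Rightarrow 1$
use only that $\ga$ is an ideal. So the word `semiprime' may be deleted from
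statements 2 and 3.

\section{A semisimplicity criterion for the ring $Q_{l,cl}(R)$}

This section is not needed for Theorem \ref{main}. The corollary below can
also be derived from the form of Goldie's Theorem for nonsingular rings
\cite[Theorem 2.3.6]{MR}, but the results above give it directly.

\begin{corollary}\label{classical}
For a ring $R$, the ring $Q_{l,cl}(R)$ exists and is semisimple iff
$\udim({}_RR)<\infty$ and every uniform left ideal $V$ of $R$ has
$\pCC_V\neq\emptyset$. In that case $R$ is semiprime and $\pCC_R=\CC_R$.
\end{corollary}

{\it Proof}. Necessity and the last sentence follow from
Proposition \ref{nec}. For sufficiency, it is enough to show that
$\pCC_R=\CC_R$, since Proposition \ref{suff} then applies to $S=\CC_R$.
Suppose that $cx=0$ with $c\in\pCC_R$ and $x\neq 0$. Choose a uniform left
ideal $V\subseteq Rx$ and an element $v=ax\in\pCC_V$. By Lemma \ref{key}.(1),
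there is a nonzero $y\in V\cap(Rc:a)$. Then $yv=(ya)x\in Rcx=0$, a
contradiction. $\Box$

\medskip
In particular, the ideal $\ga$ in \cite[Theorem 2.3]{Bav} is always zero.

\end{document}
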